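\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{exe}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\osp}{\mathrm{osp}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}

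\title{Supertransvectants and the super Pfaffian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the $\osp(N|2n)$-invariant bilinear differential operators on weighted densities on the contact supersphere $S^{2n-1|N}$, in every dimension and for all complex weights. They are iterated Poisson and ghost brackets on $\R^{2n|N}$, with a logarithm inserted at resonant weights. The ghost bracket is a super Pfaffian and has $2n$ arguments. The same two brackets generate the invariant operators in any number of arguments, provided that one weight is not a non-positive half-integer or integer. As an application, we answer a question of Gargoubi and Ovsienko by constructing a star-product that contains odd supertransvectants.
\end{abstract}

\section{Introduction}

\subsection{Transvectants as iterated brackets: a reminder}

A density of weight $\lambda$ on the circle can be viewed as a function on the punctured symplectic plane, homogeneous of degree $-2\lambda$. Ovsienko \cite{Ov} observed that Gordan's transvectants, or Rankin--Cohen brackets, then become the powers of the Poisson bivector. These powers also give invariant operators on $S^{2n-1}$, see \cite{OT}.

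Gargoubi and Ovsienko \cite{GO} extended this picture to $S^{1|1}$. They proved that the $\osp(1|2)$-invariant supertransvectants of Gieres and Theisen \cite{GT} are obtained by iteration from the Poisson bracket on $\R^{2|1}$ and the \emph{ghost bracket}
\begin{equation}\label{GOghost}
F_\tau\,\cE(G)-(-1)^{|F|}\cE(F)\,G_\tau+\tau\,(F_pG_q-F_qG_p).
\end{equation}
Here $\cE$ is the Euler field and $|F|$ is the parity of $F$. We find the counterpart of (\ref{GOghost}) in every dimension and show that the resulting list of operators is complete.

\subsection{Densities on the supersphere}

Let $V=\R^{2n|N}$, with $n\ge1$ and $(n,N)\ne(1,0)$, have even coordinates $\bar z=(p_1,q_1,\dots,p_n,q_n)$, odd coordinates $\tau_1,\dots,\tau_N$ and the symplectic form
$$
\la z,z'\ra=\sum_j(p_jq'_j-q_jp'_j)-\sum_i\tau_i\tau'_i .
$$
To avoid signs we extend the scalars to an auxiliary Grassmann algebra and compute with even vectors, functions and vector fields. Then $\la z,z'\ra=-\la z',z\ra$, and $\fg=\osp(V)=\osp(N|2n)$ is spanned by the linear fields
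$$
X_{e,w}:\ z\mapsto\la w,z\ra e+\la e,z\ra w .
$$
The supersphere $S^{2n-1|N}$ is the space of rays in $V$. The $\fg$-module $\cF_\lambda$ of $\lambda$-densities consists of the smooth complex functions on $\{\bar z\neq0\}$ with $\cE F=-2\lambda F$. We write $\N=\{0,1,2,\dots\}$ and $(x)_m=x(x+1)\cdots(x+m-1)$.

A polynomial $\Phi(z,\zeta_1,\dots,\zeta_r)$ in $r+1$ vectors defines an $r$-linear differential operator on $V$ by
\begin{equation}\label{Op}
\Op(\Phi)\bigl(e^{\la\zeta_1,z\ra},\dots,e^{\la\zeta_r,z\ra}\bigr)
=\Phi(z,\zeta_1,\dots,\zeta_r)\,e^{\la\zeta_1+\dots+\zeta_r,z\ra}.
\end{equation}
In other words, the coordinates $(p_j,q_j,\tau_i)$ of $\zeta_a$ stand for $(\pa_{q_j},-\pa_{p_j},\pa_{\tau_i})$ applied to the $a$-th argument. If $\Phi$ is $\fg$-invariant, so is $\Op(\Phi)$. The Poisson bracket is $\Op(\la\zeta_1,\zeta_2\ra)$.

\subsection{The ghost bracket: an explicit formula}

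Let $N\geq1$. For $2n+1$ vectors $z_0,\dots,z_{2n}$, put
$$
\Delta_c=\det(\bar z_a)_{a\ne c},\qquad
\Pi_c=\mathrm{pf}\bigl(\la z_a,z_b\ra\bigr)_{a,b\ne c},\qquad
\Theta_i=\sum_{c=0}^{2n}(-1)^c\Delta_c\,\tau_{c,i},
$$
where $\mathrm{pf}$ is the ordinary Pfaffian, and define
\begin{equation}\label{Pf}
\Pf(z_0,\dots,z_{2n})=\left(\frac{\Pi_c}{\Delta_c}\right)^{N+1}\Theta_1\cdots\Theta_N .
\end{equation}
We will see that this is an invariant polynomial, independent of $c$. The \emph{ghost bracket} is the $2n$-linear operator $\Op(\Pf)$.

\begin{exe}
For $n=N=1$ one finds
$\Pf=\Delta_0\tau_0+\la z_0,z_1\ra\tau_2-\tau_1\la z_0,z_2\ra$,
and $\Op(\Pf)$ is exactly (\ref{GOghost}).
\end{exe}

The \emph{iterated Poisson brackets} and \emph{iterated ghost brackets} are, respectively,
\begin{equation}\label{iter}
\Op\Bigl(\prod_{a<b}\la\zeta_a,\zeta_b\ra^{k_{ab}}\Bigr),\qquad
\Op\Bigl(\Pf(z,\zeta'_1,\dots,\zeta'_{2n})\prod_{a<b}\la\zeta_a,\zeta_b\ra^{k_{ab}}\Bigr),
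\end{equation}
where the $\zeta'_j$ are linear combinations of $\zeta_1,\dots,\zeta_r$ with complex coefficients. They raise the total weight by $\sum k_{ab}$ and by $\sum k_{ab}+N(n-\frac12)$. For $N=0$ there are no ghost brackets. In the bilinear case we write
$$
\cB_k=\Op\bigl(\la\zeta_1,\zeta_2\ra^k\bigr),\qquad
\cG_k=\Op\bigl(\Pf(z,\zeta_1,\zeta_2)\la\zeta_1,\zeta_2\ra^k\bigr),
$$
the latter for $n=1$ only.

\subsection{Comments}

Earlier classifications of supertransvectants concern $n=1$ and treat one value of $N$ at a time. For $N=1$, special weights are considered in \cite{GO,BL}, and multilinear operators in \cite{BAJ,Mt}. The case $N=3$ was studied in \cite{BLO}. Unary invariant operators, the Bol operators, are known for all $N$ \cite{BLS}.

The closest work is that of Bouarroudj, Leites, Lozhechnyk and Shchepochkina \cite{BLLS}. Relying on computer calculations, they treat $N=2$, correct the answer for $N=3$, describe the case $N=4$ in orders at most $4$, and count the brackets for $N=5$ and generic weights. They also consider a second weight for $N=2$ and several other superalgebras, including one for $N=6$, which we do not.

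Two of our tools are borrowed. The existence of a super Pfaffian is due to Sergeev \cite{Se}. Lehrer and Zhang \cite{LZ} gave a formula for it and proved the fundamental theorem that we use; (\ref{Pf}) is a version for vectors of the opposite parity. Our equations on symbols are an instance of the F-method of Kobayashi and Pevzner \cite{KP}, who also obtained the resonant $\mathrm{sl}(2)$-invariant operators by differentiating in the weights.

\subsection{The main results}

Our first theorem has no restriction on the dimension, the order or the weights.

\begin{theorem}\label{T1}
Let $\lambda,\mu,\nu\in\C$, and let $\mathcal I$ be the space of $\fg$-invariant bilinear differential operators $\cF_\lambda\otimes\cF_\mu\to\cF_\nu$.

(i) Let $n\ge2$. If $k=\nu-\lambda-\mu\in\N$, then $\mathcal I$ is one-dimensional and spanned by $\cB_k$. Otherwise $\mathcal I=0$.

(ii) Let $n=1$, and put $d_1=-2\lambda$, $d_2=-2\mu$. On $\cF_\lambda\otimes\cF_\mu$ one has
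\begin{align*}
\cB_k=0&\iff d_1,d_2\in\N,\quad \max(d_1,d_2)\le k-1,\quad d_1+d_2\ge k+N-1,\\
\cG_l=0&\iff d_1,d_2\in\N,\quad \max(d_1,d_2)\le l+N-1\le d_1+d_2 .
\end{align*}
A basis of $\mathcal I$ is obtained as follows. Take $\cB_k$ if $k=\nu-\lambda-\mu\in\N$, and take $\cG_l$ if $l=\nu-\lambda-\mu-\frac N2\in\N$. Replace each of these operators $A$ that vanishes by the two operators
\begin{equation}\label{logs}
A(F\log\rho,\,G),\qquad A(F,\,G\log\rho),\qquad\text{where }\rho=|\bar z| .
\end{equation}
\end{theorem}

Thus, on $S^{1|N}$, the largest value of $\dim\mathcal I$ is $2$ for odd $N$ and $4$ for even $N$. In particular, the dimension $2$ announced for $N=2$ in the abstract of \cite{BLLS} is exceeded at resonant weights, see Example \ref{three}.

For $n\geq2$ the ghost bracket reappears when there are enough arguments.

\begin{theorem}\label{T2}
Assume that $-2\lambda_a\notin\N$ for at least one $a$, or that $r\le2n-2$. Then every $\fg$-invariant differential operator
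$\cF_{\lambda_1}\otimes\dots\otimes\cF_{\lambda_r}\to\cF_\nu$
is a linear combination of the iterated Poisson and ghost brackets (\ref{iter}). For $r<2n$, the ghost brackets vanish.
\end{theorem}

By Theorem \ref{T1}(ii), the assumption cannot be removed.

The star-product of \cite{GO} is the Moyal product $F*G=\sum_k\frac{\hbar^k}{k!}\cB_k(F,G)$. Gargoubi and Ovsienko asked whether some other deformation also contains the odd supertransvectants. We show that one does, on densities of positive weight. To preserve parity we use an odd constant $\ep$, with $\ep^2=0$.

\begin{theorem}\label{T3}
Let $n=N=1$ and let $c_k(\al,\be)$, $k\in\N$, be continuous functions of $\al,\be>0$. The invariant product
\begin{equation}\label{star}
F\star G=F*G+\ep\sum_{k\ge0}\hbar^k\,c_k(2\lambda,2\mu)\,\cG_k(F,G),
\qquad F\in\cF_\lambda,\ G\in\cF_\mu,
\end{equation}
is associative on $\bigl(\bigoplus_{\lambda>0}\cF_\lambda\bigr)[\ep][[\hbar]]$ if and only if, up to a common constant factor,
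\begin{equation}\label{ck}
c_k(\al,\be)=\frac1{(\be)_{k+1}}\sum_{\substack{1\le j\le k\\ j\ \mathrm{odd}}}
\frac{(\be)_{k-j}}{(k-j)!}\left(\frac1{\al+j}-\frac1{\al+\be+2k-j}\right).
\end{equation}
\end{theorem}

Here $c_0=0$ and $c_k>0$ for $k\ge1$. Since $c_1=1/\bigl((\al+1)(\be+1)(\al+\be+1)\bigr)$, no non-zero solution is constant or polynomial in the weights. The product (\ref{star}) is an odd analogue of the one-parameter family of Cohen, Manin and Zagier \cite{CMZ}. Odd brackets also arise in their study of super pseudodifferential operators, whose leading symbols, however, do not supercommute.

\subsection{Open problems}

Theorems \ref{T1} and \ref{T2} leave open the case where $r\ge\max(3,2n-1)$ and all the $-2\lambda_a$ lie in $\N$; for $n=N=1$, see \cite{BAJ}. We do not treat tensor fields other than densities. It would also be interesting to find out for which $N\ge2$ the $\cG_k$ enter a star-product.

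\section{The symplectic form and the super Pfaffian}

In this section we justify definition (\ref{Pf}) and recall the invariant theory of $\osp$. We allow $n=0$, where $\Pf(z_0)=\tau_1\cdots\tau_N$.

\subsection{Invariance of the ghost bracket}

\begin{proposition}\label{PfProp}
The expression (\ref{Pf}) is independent of $c$ and is a non-zero $\fg$-invariant polynomial. A linear substitution of $z_0,\dots,z_{2n}$ with matrix $g$ multiplies it by $(\det g)^N$.
\end{proposition}

\begin{proof}
The case $n=0$ is clear, so let $n\ge1$. Invert all the $\Delta_c$. The vector $\sum_a(-1)^a\Delta_az_a$ has even coordinates $0$ and odd coordinates $\Theta_i$. Hence, modulo the ideal $(\Theta_1,\dots,\Theta_N)$, the vector $z_c$ is a linear combination of the others. Both $\Pi_b$ and $\Delta_b$ are alternating multilinear functions of the same $2n$ vectors. Substituting this combination therefore gives $\Pi_b/\Delta_b\equiv\Pi_c/\Delta_c$. The ideal annihilates $\Theta_1\cdots\Theta_N$, so (\ref{Pf}) is independent of $c$.

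Expand $\Pf$ in the odd variables. The denominator of each coefficient divides a power of $\Delta_0$ and a power of $\Delta_1$. These polynomials are coprime, so $\Pf$ is a polynomial. Its lowest term is $\Theta_1\cdots\Theta_N\neq0$. Formula (\ref{Pf}) shows that $\Pf$ is homogeneous of degree $N$ in $z_c$, and is unchanged when a combination of the other vectors is added to $z_c$. As $c$ is arbitrary, the last assertion follows.

Invariance under $\mathrm{sp}(2n)\oplus\mathrm{so}(N)$ is evident. It remains to consider the variation $\delta$ along $X_{e,w}$, where $e$ has only even and $w$ only odd coordinates:
$$
\delta\bar z_a=-\sum_jw_j\tau_{a,j}\,e,\qquad \delta\tau_{a,i}=\la e,\bar z_a\ra w_i .
$$
Let $L_i$ be the linear form with $L_i(\bar z_a)=\tau_{a,i}$ for $a<2n$, and put $\theta_i=\tau_{2n,i}-L_i(\bar z_{2n})=\Theta_i/\Delta_{2n}$. Then
$$
\Pf=\Pi_{2n}^{N+1}\,\Delta_{2n}^{-1}\,\theta_1\cdots\theta_N,\qquad \delta\Pi_{2n}=0 .
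$$
Adding a combination of the other vectors to $z_{2n}$ commutes with $X_{e,w}$. So it suffices to compute $\delta\Pf$ at a point where $\bar z_{2n}=0$. There
$$
\delta\theta_i=-L_i(\delta\bar z_{2n})=-\sum_jw_jL_i(e)\,\theta_j ,
$$
so $\delta(\theta_1\cdots\theta_N)=s\,\theta_1\cdots\theta_N$ with $s=-\sum_jw_jL_j(e)$. The vectors $\bar z_a$ with $a<2n$ vary by the linear map $-\sum_jw_jL_j(\cdot)e$, whose trace is $s$. Thus $\delta\Delta_{2n}=s\Delta_{2n}$ and $\delta\Pf=0$.
\end{proof}

It follows that the operators (\ref{iter}) are invariant. Moreover, $\Pf$ vanishes on linearly dependent vectors, which gives the last assertion of Theorem \ref{T2}.

\begin{rmk}
For $N=1$ and any $n$, the ghost bracket is invariant under the whole contact superalgebra $\cF_{-1}$, as shown in \cite{GO} for $n=1$. Indeed, $\Pf$ is then a constant tensor, and the bracket is its value on $\cE$ and the Hamiltonian fields of the arguments. Every Hamiltonian field preserves this tensor, since its Jacobian matrix lies in $\fg$. Those with Hamiltonian in $\cF_{-1}$ also preserve $\cE$.
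\end{rmk}

\subsection{The first fundamental theorem}

\begin{proposition}\label{FFT}
Let $W=\R^{2m|N}$. The $\osp(W)$-invariant polynomials in $u_1,\dots,u_r\in W$ are spanned by the products of the $\la u_a,u_b\ra$ and, if $N\geq1$, at most one factor $\Pf_W(u'_1,\dots,u'_{2m+1})$, where the $u'_j$ are linear combinations of the $u_a$.
\end{proposition}

\begin{proof}
For $m=0$ or $N=0$ this is Weyl's classical theorem. In general it is a reformulation of the following result of \cite{LZ}. For the space $\C^{N|2m}$ with a supersymmetric form, the $\osp$-invariants of $d\ge N$ vectors are generated by the scalar products and by a simple $\mathrm{gl}(d)$-module of polynomials of degree $D=N(2m+1)$, on which $\mathrm O(N)$ acts by the determinant. The invariants fixed by $\mathrm O(N)$ are generated by the scalar products alone.

Hence multilinear invariants are spanned by products of scalar products and at most one multilinear element of this module. By Schur--Weyl duality, such elements in $D$ given vectors form an irreducible representation of the symmetric group $S_D$. Change of parity identifies the multilinear invariants of $\C^{N|2m}$ with those of $W$, and respects products and permutations up to sign.

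The complete polarization of $\Pf_W$ is a non-zero invariant of degree $D$ which changes sign under a reflection in $\mathrm O(N)$. It therefore lies in this irreducible representation and generates it. Identifying variables gives the statement.
\end{proof}

\section{The symplectic lifting and symbols}

In this section we write invariance as a system of equations on a polynomial, and compute this polynomial for the iterated brackets.

\subsection{The invariance equations}

Write $z=(p,q,y)$, with $(p,q)=(p_1,q_1)$ and $y\in W=\R^{2n-2|N}$. Note that $W\neq0$. Put $o=(1,0,0)$. In the chart $p>0$, a $\lambda$-density has the form
$$
F=p^{-2\lambda}f(q/p,\,y/p).
$$
The \emph{symbol} of a differential operator $A:\cF_{\lambda_1}\otimes\dots\otimes\cF_{\lambda_r}\to\cF_\nu$ is
$$
\phi_A=A(F_1,\dots,F_r)(o),\qquad\text{where } f_a(x,y)=\exp(\xi_ax+\la u_a,y\ra).
$$
It is a polynomial in the variables $Y_a=(\xi_a,u_a)$. Let $E_a$ be the Euler operator in $Y_a$. For $w\in W$, let $\pa^a_w$ be the derivative in $u_a$ along $w$, and put
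$$
\cS_w^a=\la u_a,w\ra\,\pa_{\xi_a}-(2\lambda_a+E_a)\,\pa_w^a .
$$
Besides the ordinary degree we use the \emph{weighted degree}, equal to $1$ for $\xi_a$ and to $\frac12$ for $u_a$.

\begin{lemma}\label{SymLem}
An invariant operator $A$, on the supersphere or on the chart $p>0$, is determined by $\phi_A$. The polynomial $\phi_A$ is $\osp(W)$-invariant, has weighted degree $\nu-\sum\lambda_a$, and satisfies
\begin{equation}\label{eq}
\sum_a\cS_w^a\,\phi_A=0\qquad\text{for all }w\in W.
\end{equation}
\end{lemma}

\begin{proof}
The symbol is the value of $A$ at one point, and $\fg$ acts transitively on a connected supermanifold. This gives the first claim.

The other claims express invariance, at the point $o$, under $\osp(W)$, under $q\pa_q-p\pa_p$ and under $X_{o,w}$. If $\cE_y$ is the Euler field in $y$, the last two fields act on $f$ by
$$
2\lambda+2x\pa_x+\cE_y
\qquad\text{and}\qquad
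x\,\pa_w-\la w,y\ra(2\lambda+x\pa_x+\cE_y).
$$
At the origin these reduce to $2\lambda$ and $0$. On the exponential $f_a$, the first acts as $2\lambda_a$ plus twice the weighted Euler operator in $Y_a$, and the second acts as $\cS^a_w$.
\end{proof}

\subsection{Symbols of the iterated brackets}

\begin{lemma}\label{rule}
Let $\Op(\Phi)$ be one of the operators (\ref{iter}), and write $\zeta_a=(\xi_a,\sigma_a,u_a)$. Its symbol is obtained from $\Phi(o,\zeta_1,\dots,\zeta_r)$ by replacing, in each monomial, $\sigma_a^m$ by $(2\lambda_a+e_a)_m$, where $e_a$ is the ordinary degree of the monomial in $Y_a$.
\end{lemma}

\begin{proof}
The variable $\sigma_a$ stands for $-\pa_p$. On the axis $q=0$, $y=0$, a derivative of $F_a$ of order $e_a$ in $(q,y)$ is a multiple of $p^{-2\lambda_a-e_a}$.
\end{proof}

For $r=2$ we write $Y_1=(\xi,u)$, $Y_2=(\eta,v)$, $t=\la u,v\ra$, $\al=2\lambda$ and $\be=2\mu$. The symbol of Gordan's transvectant is, up to sign,
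$$
R_m^{\al,\be}=\sum_{l+s=m}(-1)^s(\al+l)_s\,(\be+s)_l\,\frac{\xi^l\eta^s}{l!\,s!}.
$$
For $n=1$, the vectors $u,v$ have only odd coordinates $u^i,v^i$, and we put
$$
\cD=\prod_{i=1}^N\bigl(u^i\pa_\xi+v^i\pa_\eta\bigr).
$$

\begin{proposition}\label{symbols}
One has
\begin{equation}\label{BG}
\phi_{\cB_k}=k!\sum_{j=0}^k R_{k-j}^{\al+j,\be+j}\,\frac{t^j}{j!},
\qquad
\phi_{\cG_k}=(-1)^Nk!\;\cD R_{k+N}^{\al,\be}.
\end{equation}
\end{proposition}

\begin{proof}
Since $\la\zeta_1,\zeta_2\ra=\xi\sigma_2-\eta\sigma_1+t$, the first formula follows from Lemma \ref{rule}. For $n=1$, formula (\ref{Pf}) with $c=2$ gives $\Pf(o,\zeta_1,\zeta_2)=\prod_i(\sigma_1v^i-\sigma_2u^i)$. This product is annihilated by $t$. Hence
$$
\Pf(o,\zeta_1,\zeta_2)\,\frac{\la\zeta_1,\zeta_2\ra^k}{k!}
=(-1)^N\,\cD\,\frac{(\xi\sigma_2-\eta\sigma_1)^{k+N}}{(k+N)!}.
$$
The operator $\cD$ preserves the degrees $e_1,e_2$, so it commutes with the substitution of Lemma \ref{rule}.
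\end{proof}

\section{All supertransvectants are iterated brackets}

We now prove Theorems \ref{T2} and \ref{T1}, and then construct the product (\ref{star}).

\subsection{Multilinear operators}

Let us prove Theorem \ref{T2}. Put $\kappa=\nu-\sum\lambda_a$. In each of the two cases we show that an invariant operator is determined by a restriction of its symbol, and that the iterated brackets give all possible restrictions.

\subsubsection*{The case $r\le 2n-2$}

Let $A\ne0$ be invariant, and let $\phi_0$ be the component of $\phi_A$ of highest total degree in the $u_a$. The first term of $\cS^a_w$ raises this degree and the second lowers it. So (\ref{eq}) gives
$$
\sum_a\la u_a,w\ra\,\pa_{\xi_a}\phi_0=0 .
$$
Let $w$ run through $r$ of the $2n-2$ even basis vectors of $W$. The determinant of the resulting system is a non-zero polynomial in even variables, so it is not a zero divisor. Thus $\phi_0$ is independent of $\xi=(\xi_1,\dots,\xi_r)$, and the map $A\mapsto\phi_A|_{\xi=0}$ is injective.

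Any $2n-1$ linear combinations of $u_1,\dots,u_r$ are dependent. By Proposition \ref{FFT}, $\phi_A|_{\xi=0}$ is therefore a combination of monomials $\prod\la u_a,u_b\ra^{k_{ab}}$ with $\sum k_{ab}=\kappa$. By Lemma \ref{rule}, these monomials are the images of the iterated Poisson brackets.

\subsubsection*{The case of one weight with $-2\lambda_a\notin\N$}

We may assume $a=r$, so that $(2\lambda_r)_e\ne0$ for all $e$. Let $A\ne0$ be invariant, and let $\phi_0$ be the component of $\phi_A$ of lowest weighted degree in $Y_r$. The operator $\cS_w^r$ lowers this degree by $\frac12$, and the other $\cS_w^a$ preserve it. Hence $\cS^r_w\phi_0=0$.

Let $\Gamma$ multiply the part of ordinary degree $e$ in $Y_r$ by $(2\lambda_r)_e$. Then
$$
\Gamma\,\cS_w^r\,\Gamma^{-1}=\la u_r,w\ra\pa_{\xi_r}-\pa^r_w ,
$$
and the commutator of these operators for $w$ and $w'$ is $-2\la w,w'\ra\pa_{\xi_r}$. So $\Gamma\phi_0$ is killed by $\pa_{\xi_r}$, and then by all the $\pa_w^r$. Thus $\phi_0$ does not depend on $Y_r$. Consequently $A\mapsto\phi_A|_{Y_r=0}$ is an injective map into the space $I_\kappa$ of $\osp(W)$-invariant polynomials in $Y_1,\dots,Y_{r-1}$ of weighted degree $\kappa$.

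By Proposition \ref{FFT}, the finite-dimensional space $I_\kappa$ is spanned by elements
$$
M=\Pf_W(u'_1,\dots,u'_{2n-1})^{h}\prod_{a<r}\xi_a^{k_a}\prod_{a<b<r}\la u_a,u_b\ra^{k_{ab}},
$$
with $h\in\{0,1\}$, and $h=0$ if $N=0$. Form $\zeta'_j$ from the $\zeta_a$ in the same way as $u'_j$ is formed from the $u_a$, and put
$$
\Phi=\Pf(z,\zeta_r,\zeta'_1,\dots,\zeta'_{2n-1})^{h}\prod_{a<r}\la\zeta_a,\zeta_r\ra^{k_a}\prod_{a<b<r}\la\zeta_a,\zeta_b\ra^{k_{ab}} .
$$
Then $\Op(\Phi)$ is an iterated bracket with values in $\cF_\nu$. At $z=o$ and $\zeta_r=(0,\sigma_r,0)$ we have
$$
\la\zeta_a,\zeta_r\ra=\xi_a\sigma_r,\qquad
\la\zeta_a,\zeta_b\ra=\la u_a,u_b\ra+\xi_a\sigma_b-\xi_b\sigma_a,
$$
and the Pfaffian equals $\sigma_r^N\,\Pf_W(u'_1,\dots,u'_{2n-1})$. For the last equality, use Proposition \ref{PfProp} to extract $\sigma_r$ and to remove the first two coordinates of each $\zeta'_j$; the matrices in (\ref{Pf}) then become block diagonal.

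By Lemma \ref{rule}, the image of $\Op(\Phi)$ in $I_\kappa$ is $(2\lambda_r)_m\,M$, with $m=hN+\sum k_a$, plus terms of higher degree in $\xi$. By descending induction on this degree, such images span $I_\kappa$. \qed

\subsection{Bilinear operators at arbitrary weights}

Let us prove Theorem \ref{T1}. Part (i) is the case $r=2\le2n-2$ of Theorem \ref{T2}; here $\cB_k\ne0$ because its symbol contains $t^k\neq0$. From now on, $n=1$.

\begin{lemma}\label{LogLem}
If $A=\cB_k$ or $A=\cG_k$ vanishes on $\cF_\lambda\otimes\cF_\mu$, then (\ref{logs}) are invariant differential operators with the same target as $A$. Their symbols are $-\pa_\al\phi_A$ and $-\pa_\be\phi_A$.
\end{lemma}

\begin{proof}
For $X\in\fg$ or $X=\cE$, the difference $X(F\log\rho)-X(F)\log\rho=F\,X(\rho)/\rho$ lies in $\cF_\lambda$, so it contributes nothing to $A(\,\cdot\,,G)$. This proves invariance and homogeneity. For the same reason, $\rho$ may be replaced by $p$ in the chart $p>0$. Finally, $F\log p=-\pa_\al(p^{-\al}f)$. The second argument is treated in the same way.
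\end{proof}

Let $\cT_m^{\al,\be}$ be the space of homogeneous polynomials $R(\xi,\eta)$ of degree $m$ satisfying the classical equation for transvectants,
\begin{equation}\label{class}
(\al+\xi\pa_\xi)\pa_\xi R+(\be+\eta\pa_\eta)\pa_\eta R=0 .
\end{equation}
It is described in Lemma \ref{ClassLem}. We will reduce (\ref{eq}) to (\ref{class}).

Define $\omega_0,\dots,\omega_N$ by
$$
\Omega(s)=\Pf_W(su+v)=\prod_i(su^i+v^i)=\sum_js^j\omega_j .
$$
Since $t\omega_j=0$, Proposition \ref{FFT} shows that the $\mathrm{so}(N)$-invariants of $u,v$ are spanned by the $t^j$ and the $\omega_j$, $0\le j\le N$. A reflection of $W$ fixes the former, changes the sign of the latter, and preserves the system (\ref{eq}). So every solution is the sum of two solutions, one of each type.

\subsubsection*{Solutions of Poisson type}

Let $\phi=\sum_{j\le\min(k,N)}A_j(\xi,\eta)\,t^j/j!$, where $k=\nu-\lambda-\mu\in\N$ and $\deg A_j=k-j$. For $0\le j<N$ and generic $w$, the elements $\la u,w\ra t^j$ and $\la v,w\ra t^j$ are non-zero and have distinct bidegrees in $(u,v)$. Their coefficients in (\ref{eq}) give
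$$
\pa_\xi A_j=(\be+j+\eta\pa_\eta)A_{j+1},\qquad
\pa_\eta A_j=-(\al+j+\xi\pa_\xi)A_{j+1}\qquad(0\le j<N).
$$
A homogeneous polynomial of positive degree is determined by its derivatives. Hence $\phi$ is determined by $A_{\min(k,N)}$.

If $k\le N$, this coefficient is a constant, so $\phi$ is a multiple of $\phi_{\cB_k}\neq0$. If $k>N$, equality of the mixed derivatives of $A_{N-1}$ says that $A_N\in\cT_{k-N}^{\al+N,\be+N}$. So $\phi\mapsto A_N$ embeds the solutions into this space. By (\ref{BG}), it sends $\phi_{\cB_k}$ to $k!\,R_{k-N}^{\al+N,\be+N}$.

\subsubsection*{Solutions of ghost type}

Let $\phi=\sum_jC_j(\xi,\eta)\,\omega_j$, where $\deg C_j=l=\nu-\lambda-\mu-\frac N2\in\N$. The identities $\la su+v,w\ra\Omega=0$ and $\pa^1_w\Omega=s\,\pa_w^2\Omega$ give
$$
\la v,w\ra\omega_{j+1}=-\la u,w\ra\omega_j,\qquad \pa_w^1\omega_{j+1}=\pa_w^2\omega_j ,
$$
with $\omega_{-1}=\omega_{N+1}=0$. For $0\le j<N$ and generic $w$, these elements are non-zero, of bidegrees $(j+1,N-j)$ and $(j,N-1-j)$. So (\ref{eq}) reads
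$$
\pa_\xi C_j=\pa_\eta C_{j+1},\qquad
(\al+j+\xi\pa_\xi)C_{j+1}+(\be+N-1-j+\eta\pa_\eta)C_j=0
$$
for $0\le j<N$. The first equations mean that $C_j=\pa_\xi^j\pa_\eta^{N-j}R$ for a unique homogeneous $R$ of degree $l+N$, that is, $\phi=\cD R$. The second equations then say that all derivatives of order $N-1$ of the left side of (\ref{class}) vanish. That polynomial is homogeneous of degree $l+N-1\ge N-1$, so it is zero.

Thus $\phi\mapsto R$ embeds the solutions into $\cT_{l+N}^{\al,\be}$. By (\ref{BG}), it sends $\phi_{\cG_l}$ to $\pm\, l!\,R_{l+N}^{\al,\be}$.

\subsubsection*{End of the proof}

Apply Lemma \ref{ClassLem} to the two embeddings. If the image of the iterated bracket is non-zero, it spans the space $\cT$, so the bracket spans the solutions of its type. If the image is zero, the bracket vanishes by Lemma \ref{SymLem}. By Lemma \ref{LogLem}, the operators (\ref{logs}) are then invariant and are sent to a basis of $\cT$. Finally, the vanishing conditions for $R_{k-N}^{\al+N,\be+N}$ and $R_{l+N}^{\al,\be}$ in Lemma \ref{ClassLem} are exactly those of the theorem. \qed

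\begin{exe}\label{three}
Let $N=2$, $\lambda=\mu=-\frac12$ and $\nu=0$. The space $\cT_2^{-1,-1}$ is spanned by $\xi^2$ and $\eta^2$. So, besides the Poisson bracket, there are two invariant operators, with symbols $u^1u^2$ and $v^1v^2$. They apply the Bol operator $\cF_{-1/2}\to\cF_{1/2}$ to one argument and multiply by the other. Here $\dim\mathcal I=3$.
\end{exe}

\subsection{A star-product with odd terms}

Let $n=N=1$. We prove that the coefficients (\ref{ck}) give an associative product; uniqueness is proved in the Appendix. The idea is to conjugate the Moyal product by an operator that is invariant only up to inner derivations. Since (\ref{star}) is invariant, it suffices to work in the chart $p>0$.

The algebra $\fg$ is generated by $Q=p\pa_\tau+\tau\pa_q$ and $S=q\pa_\tau-\tau\pa_p$. Put
$$
K=p^{-1}\pa_q,\qquad \overline D=\pa_\tau-\tau K .
$$
These two operators commute with each other and supercommute with $Q$. One has
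$$
\overline D^2=-K,\qquad [S,K]=-p^{-1}\overline D,\qquad [S,\overline D]=-p^{-1}\cE ,
$$
and hence $[S,K^j\overline D]=(2\lambda+j)\,p^{-1}K^j$ on $\cF_\lambda$. Define an even operator $T$ by
$$
T|_{\cF_\lambda}=-\ep\sum_{j\ \mathrm{odd}}\frac{\hbar^j}{2\lambda+j}\,K^j\overline D .
$$
For an odd constant $w$ we get
$$
[wQ,T]=0,\qquad
[wS,T]F=-\ep w\sum_{j\ \mathrm{odd}}\hbar^jp^{-1}K^jF=\frac{\ep w}2\bigl(p^{-1}*F-F*p^{-1}\bigr).
$$
Both are derivations of $*$. Since $\ep^2=0$, the associative product $(1+T)^{-1}\bigl((1+T)F*(1+T)G\bigr)$ equals $F*G+C(F,G)$, where
$$
C(F,G)=TF*G+F*TG-T(F*G).
$$
Acting on $C$ by $X\in\fg$ replaces $T$ by $[X,T]$ in this formula. For the two generators the result is zero, so $C$ is invariant. The proof of Theorem \ref{T1} applies on the chart, so the coefficient of $\ep\hbar^k$ in $C$ is $c_k\cG_k$ for some number $c_k$.

To find $c_k$, take $G=p^{-\be}$. Then $TG=0$ and $F*G=\sum_l\frac{\hbar^l}{l!}(\be)_l\,p^{-\be}K^lF$. So the coefficient of $\ep\hbar^k$ in $C(F,G)$ is
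$$
-\sum_{j+l=k,\ j\ \mathrm{odd}}\frac{(\be)_l}{l!}\left(\frac1{\al+j}-\frac1{\al+\be+2l+j}\right)p^{-\be}K^k\overline DF .
$$
The symbol of $K^k\overline D$ is $\xi^ku$. By (\ref{BG}), the symbol of $\cG_k$ at $\eta=v=0$ is $-(\be)_{k+1}\xi^ku$. This gives (\ref{ck}). \qed

\section{Appendix}

\subsection{The classical equation}

The following lemma is known, see \cite{KP}. We include the short proof.

\begin{lemma}\label{ClassLem}
If $R_m^{\al,\be}\ne0$, it spans $\cT_m^{\al,\be}$. It vanishes if and only if $\al=-i$ and $\be=-j$ for integers $i,j$ with $\max(i,j)\le m-1\le i+j$. In that case $\pa_\al R_m^{\al,\be}$ and $\pa_\be R_m^{\al,\be}$ form a basis of $\cT_m^{\al,\be}$.
\end{lemma}

\begin{proof}
For $R=\sum_l x_l\,\xi^l\eta^{m-l}/(l!\,(m-l)!)$, equation (\ref{class}) reads
$$
(\al+l)\,x_{l+1}+(\be+m-1-l)\,x_l=0\qquad(0\le l<m).
$$
The coefficients $x_l=(-1)^{m-l}(\al+l)_{m-l}(\be+m-l)_l$ of $R_m^{\al,\be}$ are the signed maximal minors of this system. This proves the first claim.

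The extreme coefficients $\pm(\al)_m$ and $(\be)_m$ both vanish if and only if $\al=-i$ and $\be=-j$ with $i,j\in\{0,\dots,m-1\}$. Then $x_l=0$ exactly for $l\le i$ and for $l\ge m-j$. This proves the second claim.

In the vanishing case, a solution is determined by $x_0$ and $x_{i+1}$, so $\dim\cT_m^{\al,\be}\le2$. Differentiating (\ref{class}) in $\al$ and in $\be$ shows that both derivatives of $R_m^{\al,\be}$ are solutions. Their extreme coefficients show that they are independent.
\end{proof}

\subsection{Uniqueness of the odd deformation}

Associativity of (\ref{star}) is a linear condition on the sequence $(c_k)$. Take a non-zero solution, and let $c=c_k$ be its first non-zero term. It suffices to show that $k=1$ and that $c$ is proportional to the function $c_1$ of (\ref{ck}). Indeed, subtracting a multiple of (\ref{ck}) must then give the zero solution.

At order $\ep\hbar^k$, associativity says that $\ep c\,\cG_k$ is a Hochschild cocycle for the ordinary product. Put $m=k+1$, $g=(\al)_m(\be)_m\,c$ and
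$$
\psi_{\al,\be}(\xi,\eta)=c(\al,\be)R_m^{\al,\be}
=g(\al,\be)\sum_{l+s=m}\frac{\xi^l(-\eta)^s}{(\al)_l(\be)_s\,l!\,s!}.
$$
By (\ref{BG}), the cocycle identity for symbols is obtained by applying $\sum_{a=1}^3u_a\pa_{\xi_a}$ to
\begin{equation}\label{coc}
\psi_{\al,\be}(\xi_1,\xi_2)+\psi_{\al+\be,\ga}(\xi_1+\xi_2,\xi_3)
=\psi_{\be,\ga}(\xi_2,\xi_3)+\psi_{\al,\be+\ga}(\xi_1,\xi_2+\xi_3).
\end{equation}
As $m\ge1$, identity (\ref{coc}) itself holds. Its coefficient of $\xi_1^l\xi_2^s\xi_3^h$, for $l,h\ge1$ and $l+s+h=m$, gives
\begin{equation}\label{coef}
\frac{g(\al+\be,\ga)}{(\al+\be)_{l+s}\,(\ga)_h}=(-1)^s\frac{g(\al,\be+\ga)}{(\al)_l\,(\be+\ga)_{s+h}} .
\end{equation}
There are three cases.

1) Let $m\ge3$. The triples $(l,s,h)=(2,0,m-2)$ and $(1,1,m-2)$ give the same left side in (\ref{coef}). The right sides are a positive and a negative multiple of $g(\al,\be+\ga)$. So $g=0$, a contradiction.

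2) Let $m=2$. The triple $(1,0,1)$ shows that $g(\al,\be)=\al\be\,\chi(\al+\be)$ for some function $\chi$. The coefficient of $\xi_1^2$ in (\ref{coc}) then gives
$$
(\al+\be+1)\,\chi(\al+\be)=(\al+\be+\ga+1)\,\chi(\al+\be+\ga).
$$
So $c$ is a multiple of $1/\bigl((\al+1)(\be+1)(\al+\be+1)\bigr)$, as required.

3) Let $m=1$, so that $\psi_{\al,\be}=c(\al,\be)(\be\xi-\al\eta)$. Take the coefficients of $\xi_1$ and $\xi_3$ in (\ref{coc}) and eliminate $c(\al+\be,\ga)$. This gives
$$
(\al+\be+\ga)\,c(\al,\be+\ga)=(\al+\be)\,c(\al,\be)+\ga\,c(\be,\ga).
$$
The last term is independent of $\al$, so $(\al+\be)c(\al,\be)=g_1(\al)+g_2(\be)$ with $g_1,g_2$ continuous. For $H(x)=xg_2(x)$, the equation becomes
$$
H(\be+\ga)-H(\be)-H(\ga)=\ga\bigl(g_1(\be)+g_2(\be)\bigr).
$$
By symmetry in $\be$ and $\ga$, we have $g_1(x)+g_2(x)=2bx$ for a constant $b$. Then $H(x)-bx^2$ is additive and continuous, hence linear. Therefore $c=b\neq0$.

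Now consider the Jacobi identity for the commutator of $\star$. At order $\ep\hbar$ it gives
$$
\sum_{\mathrm{cyclic}}\Bigl(\cB_1\bigl(\ep\cG_0(F_1,F_2),F_3\bigr)+\ep\cG_0\bigl(\cB_1(F_1,F_2),F_3\bigr)\Bigr)=0 .
$$
In the chart, this identity is polynomial in the weights, so it holds for all weights. But for the linear functions $F_a=\la\zeta_a,z\ra$, its left side is $3\ep\,\Pf(\zeta_1,\zeta_2,\zeta_3)\ne0$. This contradiction completes the proof of Theorem \ref{T3}. \qed

\end{document}
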